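\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\cnil}{\mathfrak{C}^{\mathrm{nil}}(\pp)}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ad}{ad}

\title{A uniform proof of the equidimensionality of the nilpotent
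commuting variety of a symmetric Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\selectlanguage{english}
\maketitle

\begin{abstract}
Let $\g=\kk\oplus\pp$ be a semisimple symmetric Lie algebra in characteristic
zero. We show that every irreducible component of the variety of commuting
pairs of nilpotent elements of $\pp$ has dimension $\dim\pp$, and that the
components correspond to the $\pp$-distinguished orbits. M.~Bulois conjectured
this and proved it for many symmetric pairs by a case-by-case analysis. The
present proof is short, uses no classification, and covers all symmetric pairs.
It rests on the extension of regular functions across subsets of codimension
two in a normal variety.
\end{abstract}

{\selectlanguage{french}
\begin{abstract}
Nous donnons une preuve courte, sans classification et valable pour toute paire
symétrique semi-simple, de la conjecture de M.~Bulois sur les composantes
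irréductibles de la variété commutante nilpotente. Elle repose sur le
prolongement des fonctions régulières en codimension deux sur une variété
normale.
\end{abstract}
}

\section*{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero. Let $\g$
be a finite dimensional semisimple Lie algebra with an involution $\theta$, and
write $\kk=\ker(\theta-1)$, $\pp=\ker(\theta+1)$. The connected subgroup $K$ of
the adjoint group with Lie algebra $\ad\kk$ acts on $\pp$ and on the set $\NN$
of nilpotent elements of $\pp$.

The commuting pairs in $\g$ form an irreducible variety, by R.~W.~Richardson
\cite{Ri}; those in $\pp$ need not, see \cite{PY} and the references there. For
commuting \emph{nilpotent} pairs in $\g$, V.~Baranovsky \cite{Ba} treated
$\mathfrak{sl}_n$, and A.~Premet \cite{Pr} showed in general that the
irreducible components correspond to the distinguished orbits. M.~Bulois
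\cite{Bu} then studied
\[
\cnil=\{(x,y)\in\NN\times\NN\mid [x,y]=0\}.
\]
Call $e\in\NN$ \emph{$\pp$-distinguished} if its centralizer $\pp^e$ in $\pp$ is
contained in $\NN$. For such an element, set
$\CC(e)=\overline{K.(e,\pp^e)}\subseteq\cnil$. We prove the following statement,
which is the main conjecture of \cite{Bu}.

\begin{mainthm}\label{main}
The map $K.e\mapsto\CC(e)$ is a bijection from the set of $\pp$-distinguished
orbits onto the set of irreducible components of $\cnil$. All these components
have dimension $\dim\pp$.
\end{mainthm}

(If $\g$ is only reductive, its nilpotent elements lie in $[\g,\g]$, and the
theorem applies to that subalgebra.)

Bulois showed that the $\CC(e)$ are the components of maximal dimension. The
difficulty is to exclude components of smaller dimension, which he calls
\emph{strange}. His main result does so in types AIII, CII, DIII, EII--EIX, FI,
FII and GI; in types AI, AII and CI up to rank $4$, $3$ and $7$ respectively;
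and for $(\mathfrak{so}_{p+q},\mathfrak{so}_p\times\mathfrak{so}_q)$ when
$\min(p,q)\leqslant2$ or $\max(p,q)\leqslant4$. The proof classifies the orbits
that could give a strange component, then eliminates them using degenerations of
$ab$-diagrams, Djokovi\'c's tables, and computations in $E_6$ and $E_8$. To our
knowledge the other cases have remained open; the recent work \cite{Pa} on
commuting tuples describes components of maximal dimension only.

\medskip

Section~1 attaches a nilpotent element $e$ to each component $Z$ of $\cnil$. The
ideas there are known. The use of $\GL_2$ and of the tangent space to an orbit
comes from \cite[\S\S2.1, 3.1]{Pr}, see also \cite[\S1.4]{Bu}, and the dimension
count is that of \cite[\S1.3]{Bu}. We include the proofs.

Section~2 contains the new step. We consider commuting pairs whose semisimple
parts are $as$ and $bs$, where $a,b\in\K$ and $s\in\pp$ has prescribed
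eigenvalues. We show that, in a component of this variety, the locus $a=b=0$ of
nilpotent pairs has codimension at most one everywhere. Otherwise $s$ would
extend across this locus with finitely many values at each point, and the
stabilizer of a nilpotent pair is too large to allow that.

Section~3 shows that if $e$ is not $\pp$-distinguished, then $Z$ has codimension
at least two in such a component. This proves the theorem.

Moving a commuting pair along an element that centralizes $e$, as we do in
Section~3, goes back to \cite{Ri}. Premet also obtains components as the
boundary of a larger variety, namely as associated cones of orbits
\cite[\S2.4]{Pr}; he then needs Bala--Carter theory to show that these cones
cover all nilpotent pairs. Our extension argument is the classical one showing
that the complement of an affine open set has pure codimension one. For an
earlier use of purity to bound the codimension of a locus where points collide,
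see \cite{GL}. No result of these papers is used in the proof of
Theorem~\ref{main}.

\section{Generalities}

For $x\in\g$ and a subspace $V\subseteq\g$, we write $V^x$ for the centralizer
of $x$ in $V$, $x_s$ for the semisimple part of $x$, and $\chi_x$ for the
characteristic polynomial of $\ad x$. Thus $x$ is nilpotent if and only if
$\chi_x=\chi_0$. If $x\in\pp$ then $x_s\in\pp$, and if $[x,y]=0$ then
$(\lambda x+\mu y)_s=\lambda x_s+\mu y_s$ for all $\lambda,\mu\in\K$. We denote
by $\pr_1$ the projection of $\pp\times\pp$ onto the first factor.

Besides basic facts on algebraic groups, we use three standard results.
\begin{itemize}
\item[(A)] The group $K$ has finitely many orbits in $\NN$
(\cite[Theorem~2]{KR}; see also \cite[Chapter~38]{TY}).
\item[(B)] A nonzero nilpotent $e\in\g$ belongs to an $\mathfrak{sl}_2$-triple
$(e,h,f)$. The eigenspaces $\g(i)$ of $\ad h$ form a $\mathbb Z$-grading of
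$\g$, with $\g^e\subseteq\bigoplus_{i\geqslant0}\g(i)$ and
$\g^e\cap[\g,e]\subseteq\bigoplus_{i>0}\g(i)$ (the Jacobson--Morozov theorem and
the representation theory of $\mathfrak{sl}_2$; see \cite{TY}).
\item[(C)] The normalization map of an irreducible variety is finite and
surjective. On a normal variety, a regular function defined outside a closed
subset of codimension at least $2$ extends to the whole variety
\cite[II, Exercise~3.8 and Proposition~6.3A]{Ha}.
\end{itemize}
Recall also that a connected algebraic group acting on a variety stabilizes each
irreducible component.

\subsection{The orbit attached to a component}

For $e\in\NN$, put $\nn_e=\pp^e\cap[\g,e]$. By (B), this vector space contains
$e$.

\begin{lm}\label{charpoly}
If $t\in\pp^e$ and $w\in\nn_e$, then $\chi_{t+w}=\chi_t$.
\end{lm}
\begin{proof}
If $e=0$ then $w=0$. Otherwise, by (B), $\ad t$ preserves the filtration of $\g$
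by the subspaces $\bigoplus_{j\geqslant i}\g(j)$, and $\ad w$ maps each of them
into the next. So $\ad(t+w)$ and $\ad t$ induce the same operator on the
associated graded space.
\end{proof}

\begin{lm}\label{orbit}
For every irreducible component $Z$ of $\cnil$, there is $e\in\NN$ such that
$Z\subseteq\overline{K.(e,\nn_e)}$.
\end{lm}
\begin{proof}
Linear combinations of commuting nilpotent elements are nilpotent. Hence $\GL_2$
acts on $\cnil$ by linear substitutions in $(x,y)$, and $Z$ is stable under
$K\times\GL_2$. The set $\overline{\pr_1(Z)}$ is irreducible and $K$-stable, so
by (A) it is the closure of one orbit $\Od=K.e$. Since $\Od$ is open in its
closure, $Z\cap\pr_1^{-1}(\Od)$ is dense in $Z$. Each of its points is
$K$-conjugate to a point $(e,y)\in Z$.

For such a point, $(e+cy,y)\in Z$ for all $c\in\K$. So $e+\K y$ lies in
$\overline{\Od}$, and $y\in T_e\overline{\Od}=T_e\Od=[\kk,e]$. As $y$ commutes
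with $e$, we get $y\in\nn_e$.
\end{proof}

\subsection{$\pp$-distinguished elements}

\begin{lm}\label{dim}
If $e$ is $\pp$-distinguished, then $\CC(e)$ is irreducible of dimension
$\dim\pp$, and $\overline{\pr_1(\CC(e))}=\overline{K.e}$.
\end{lm}
\begin{proof}
The set $K.(e,\pp^e)$ is an image of $K\times\pp^e$, hence irreducible. It
projects onto $K.e$, with fibre $\pp^x$ over $x$. This gives the last assertion,
and $\dim\CC(e)=\dim[\kk,e]+\dim\pp^e$. The Killing form $L$ is nondegenerate on
$\kk$ and on $\pp$, and $L([u,e],y)=L(u,[e,y])$ for $u\in\kk$, $y\in\pp$. Thus
$\pp^e$ is the orthogonal of $[\kk,e]$ in $\pp$, and the two dimensions add up
to $\dim\pp$.
\end{proof}

\section{Pairs with proportional semisimple parts}

In this section we fix an element $t\in\pp$ that is not nilpotent.

\subsection{The variety $X_t$}

\begin{defi}
Let $X_t$ be the set of $(x,y,a,b)\in\pp\times\pp\times\K\times\K$ such that
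\[
[x,y]=0\qquad\text{and}\qquad
\chi_{\lambda x+\mu y}=\chi_{(\lambda a+\mu b)t}
\quad\text{for all }\lambda,\mu\in\K.
\]
\end{defi}

This set is closed. It is stable under $K$, acting on $(x,y)$, and under
$\GL_2$, acting by the same linear substitution on $(x,y)$ and on $(a,b)$. The
subset of $X_t$ where $a=b=0$ is $\cnil\times\{(0,0)\}$. We identify it with
$\cnil$.

\begin{lm}\label{sigma}
There is a $K$-equivariant morphism $\sigma\colon X_t\setminus\cnil\to\pp$ whose
value $s$ at any point $(x,y,a,b)$ satisfies
\begin{equation}\label{closed}
[s,x]=[s,y]=0,\qquad \chi_s=\chi_t.
\end{equation}
\end{lm}
\begin{proof}
Choose $P\in\K[T]$ with $P\equiv\gamma \bmod (T-\gamma)^{\dim\g}$ for every root
$\gamma$ of $\chi_t$. If $\chi_u=\chi_t$, then $\ad u_s=P(\ad u)$. Since $\ad$
is an injective linear map, $u\mapsto u_s$ is a morphism on
$\{u\in\pp\mid\chi_u=\chi_t\}$.

On the open subset of $X_t$ where $a\neq0$ we have $\chi_{x/a}=\chi_t$, so
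$(x/a)_s$ is a morphism there. So is $(y/b)_s$ where $b\neq0$. The definition of
$X_t$ with $(\lambda,\mu)=(b,-a)$ shows that $bx-ay$ is nilpotent, whence
$bx_s=ay_s$. The two morphisms therefore agree where $ab\neq0$, and they glue to
a $K$-equivariant morphism $\sigma$. Finally, $u_s$ has the same characteristic
polynomial as $u$ and commutes with everything that commutes with $u$. This
gives \eqref{closed}.
\end{proof}

\subsection{The codimension of the nilpotent locus}

\begin{lm}\label{stab}
Let $(x,y)\in\cnil$, and let $s\in\pp$ be a non-nilpotent element commuting with
$x$ and $y$. Then $[s,\kk^x\cap\kk^y]\neq\{0\}$.
\end{lm}
\begin{proof}
Let $\gamma$ be a nonzero eigenvalue of $\ad s$. The commuting nilpotent
operators $\ad x$ and $\ad y$ preserve the corresponding eigenspace, so they
both kill some eigenvector $v\neq0$. Since $x,y,s\in\pp$, they also kill
$\theta v$, and $[s,\theta v]=-\gamma\,\theta v$. In particular
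$\theta v\neq v$. Then $v+\theta v\in\kk^x\cap\kk^y$ and
$[s,v+\theta v]=\gamma(v-\theta v)\neq0$.
\end{proof}

\begin{prop}\label{purity}
Let $Y$ be an irreducible component of $X_t$. Every irreducible component of
$Y\cap\cnil$ has codimension at most $1$ in $Y$.
\end{prop}
\begin{proof}
Suppose that a component $Z$ of $Y\cap\cnil$ has codimension at least $2$ in
$Y$. Let $U$ be the open subset of $Y$ obtained by removing the other components
of $Y\cap\cnil$. It is $K$-stable because $K$ is connected, it meets $Z$, and
$\sigma$ is defined on $U\setminus Z$. Let $\Gamma\subseteq U\times\pp$ be the
closure of the graph of $\sigma|_{U\setminus Z}$. Then $\Gamma$ is $K$-stable,
and the closed conditions \eqref{closed} hold at all of its points.

We claim that the fibres of $\Gamma\to U$ are finite and nonempty. Let
$\nu\colon\tilde U\to U$ be the normalization. Since $\nu$ is finite,
$\nu^{-1}(U\cap Z)$ has codimension at least $2$ in $\tilde U$. By (C),
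$\sigma\circ\nu$ extends to a morphism $\tilde\sigma\colon\tilde U\to\pp$. The
map $(\nu,\tilde\sigma)\colon\tilde U\to U\times\pp$ is finite because $\nu$ is,
so its image is closed. It sends the dense subset $\nu^{-1}(U\setminus Z)$ onto
the graph of $\sigma|_{U\setminus Z}$. Its image is therefore $\Gamma$. The
fibre of $\Gamma$ over $z\in U$ is thus $\tilde\sigma(\nu^{-1}(z))$, which
proves the claim.

Now take $z=(x,y)\in U\cap Z$, and an element $s$ of the fibre of $\Gamma$ over
$z$. By \eqref{closed}, $s$ commutes with $x$ and $y$ and is not nilpotent. The
stabilizer of $z$ in $K$ permutes the finite fibre, so its identity component
fixes $s$. As $\K$ has characteristic zero, the Lie algebra of this stabilizer
is $\kk^x\cap\kk^y$. Hence $[s,\kk^x\cap\kk^y]=\{0\}$, contradicting
Lemma~\ref{stab}.
\end{proof}

\begin{ex}
For $(\mathfrak{sl}_2,\mathfrak{so}_2)$, the space $\pp$ is a plane, $\NN$ is a
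pair of lines, and the condition $\chi_s=\chi_t$ defines a hyperbola. The set
$X_t\setminus\cnil$ consists of the points $(as,bs,a,b)$ with $s$ on the
hyperbola and $(a,b)\neq(0,0)$, so it has dimension $3$. Letting $s$ go to
infinity along either asymptote, while $(a,b)$ goes to $0$, produces the two
planes that make up $\cnil$.
\end{ex}

\section{Elimination of the strange components}

\begin{prop}\label{dist}
Let $Z$ be an irreducible component of $\cnil$, and let $e\in\NN$ satisfy
$Z\subseteq\overline{K.(e,\nn_e)}$. Then $e$ is $\pp$-distinguished.
\end{prop}
\begin{proof}
Suppose that $\pp^e$ contains a non-nilpotent element $t$. For $w\in\nn_e$ and
$b\in\K$, the elements $e$ and $w+bt$ commute. Since $\lambda e+\mu w\in\nn_e$,
Lemma~\ref{charpoly} gives $\chi_{\lambda e+\mu(w+bt)}=\chi_{\mu bt}$ for all
$\lambda,\mu\in\K$. Therefore
\[
Y'=\overline{K.\{(e,\,w+bt,\,0,\,b)\mid w\in\nn_e,\ b\in\K\}}
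\]
is an irreducible closed subset of $X_t$. Taking $b=0$ shows that it contains
$Z$. Let $Y$ be an irreducible component of $X_t$ containing $Y'$.

The coordinate $b$ vanishes on $Z$ but not on $Y'$. The coordinate $a$ vanishes
on $Y'$. It does not vanish on $Y$, because $Y$ is $\GL_2$-stable and so
contains $(t,e,1,0)$ along with $(e,t,0,1)$. We obtain a chain of irreducible
closed sets
\[
Z\subsetneq Y'\subsetneq Y,
\]
so $Z$ has codimension at least $2$ in $Y$. But $Z$ is a component of $\cnil$
contained in $Y$, hence a component of $Y\cap\cnil$. This contradicts
Proposition~\ref{purity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be an irreducible component of $\cnil$. By Lemma~\ref{orbit} and
Proposition~\ref{dist}, $Z\subseteq\CC(e)$ for some $\pp$-distinguished $e$. By
Lemma~\ref{dim}, $\CC(e)$ is irreducible of dimension $\dim\pp$. Hence
$Z=\CC(e)$, and all components have dimension $\dim\pp$.

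Conversely, if $e$ is $\pp$-distinguished, then $\CC(e)$ is an irreducible closed
subset of $\cnil$ of that dimension, so it is a component. It determines
$\overline{K.e}$ by Lemma~\ref{dim}, and hence the orbit $K.e$.
\end{proof}

\section*{Conclusion}

Theorem~\ref{main} holds for every semisimple symmetric Lie algebra. It contains
all the cases proved in \cite{Bu}, and settles type EI and the remaining cases
of types AI, AII, BDI and CI. Applied to $\g\times\g$ with the involution
exchanging the factors, it gives Premet's theorem in characteristic zero without
Bala--Carter theory.

A classification of orbits is needed only to count the components, and the
$\pp$-distinguished orbits are listed in \cite[\S\S3, 6.1]{Bu}. For instance, in
type EI there are four such orbits. The number of components, which
\cite[\S6.3]{Bu} places between four and six, is therefore four.

\end{document}
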